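# A tunnelling model giving every Haven ratio between 0 and 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang proposed that quantum tunnelling doubles the exponent of the Boltzmann distribution in an ionic conductor, and so gives a Haven ratio of 1/2. The doubling is an error. We prove that tunnelling can nevertheless produce this Haven ratio by another mechanism. Our model has fermionic ions on the cubic lattice, with site exclusion and local dephasing. If the tunnelling is incoherent, the Haven ratio exceeds 1/2 at every density. Coherence can only lower it. Once the interstitial ions are dilute enough, any prescribed value between 0 and 1 is reached at exactly one dephasing rate. The value 1/2 is also reached for dilute vacancies.

## I. Introduction

An ionic conductor has two diffusion coefficients. The first, $D^*$, is measured by following a marked ion, the tracer. The second, $D_\sigma=kT\sigma/(nq^2)$, is computed from the conductivity $\sigma$, the ion density $n$ and the ion charge $q$. Their ratio $R=D^*/D_\sigma$ is the Haven ratio [1]. It equals 1 for independent ions, but measured values are often smaller.

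Zhang [2] argued that tunnelling ions in a field $E$ have density proportional to $e^{-2qEx/kT}$, and deduced $R=1/2$. That argument fails, but it leaves a question. Can tunnelling give $R=1/2$ in a crystal where classical jumps cannot?

For classical jumps on the simple cubic lattice, $R$ tends to 1 for dilute interstitials and to about 0.65 for dilute vacancies [3]. The classical theory is rigorous at all densities [4]. On the quantum side, kinetic theory predicts that mutual collisions limit the diffusion of coherently tunnelling defects [5], and that collisions can damp a spin current while sparing the charge current [6]. Spin and charge diffusion have also been compared numerically [7]. These works contain the physical idea used here. To our knowledge, no theorem has been available on the Haven ratio of coherently tunnelling ions.

We first treat one ion and recover the Boltzmann distribution. We then treat many ions, for which incoherent and coherent tunnelling give different answers.

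### A. One ion in an electric field

Let the conductor have energies $\epsilon_m$ and thermal weights $p_m\propto e^{-\epsilon_m/kT}$. A jump from $0$ to $a$ acts on it through an operator $B$, and the reverse jump acts through $B^\dagger$. The golden rule gives

$$\Gamma_{0\to a}=\frac{2\pi}{\hbar}\sum_{m,l}p_m|B_{lm}|^2\,\delta(\epsilon_l-\epsilon_m-qaE).\tag{1}$$

The rate $\Gamma_{a\to0}$ is the same sum with $p_l$ in place of $p_m$. In every term $p_l=p_me^{-qaE/kT}$. Detailed balance therefore gives

$$n_0/n_a=e^{-qaE/kT},\tag{2}$$

which is the textbook result.

Reference [2] equates the squared matrix elements of the conductor transitions $\epsilon\to\epsilon+qaE$ and $\epsilon\to\epsilon-qaE$. Hermiticity relates the first of these only to $\epsilon+qaE\to\epsilon$. The mistaken equality counts the Boltzmann factor twice.

### B. Many ions in a crystal

The sites form $\mathbb Z^3$. We set $\hbar$, the lattice spacing and the tunnelling amplitude to 1. The unmarked ions, called hosts, are spin-polarized fermions $c_x$, with $n_x=c_x^\dagger c_x$. The tracer has position $X$, and $P_x=|x\rangle\langle x|$. Summing over ordered pairs of neighbours, we take

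$$H=-\sum_{x\sim y}\Big[(1-P_x-P_y)\,c_x^\dagger c_y+(1-n_x-n_y)\,|x\rangle\langle y|\Big].\tag{3}$$

This commutes with $\Pi=1-\sum_xP_xn_x$. The physical states lie in the range of $\Pi$. There every ion tunnels to empty neighbouring sites with the same amplitude.

The conductor is described by local dephasing, as is standard when $kT$ is large compared with the bandwidth [8]. Observables evolve with the generator

$$\mathcal L=i[H,\cdot\,]-\gamma\mathcal N,\qquad \mathcal NA=\tfrac12\sum_x\big([n_x,[n_x,A]]+[P_x,[P_x,A]]\big).\tag{4}$$

The tunnelling is incoherent for $\gamma\gg1$ and coherent for $\gamma\ll1$. The tracer velocity along $e_1$ is

$$j=i\sum_x\big(|x+e_1\rangle\langle x|-|x\rangle\langle x+e_1|\big)(1-n_x)(1-n_{x+e_1}).\tag{5}$$

Let $\langle\cdot\rangle$ be the state with the tracer at $0$ and each other site occupied independently with probability $\rho\in(0,1)$. Then $\|j\|\le2$ and $\langle j^2\rangle=2(1-\rho)$. The Green–Kubo tracer coefficient is

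$$D^*(\lambda)=\int_0^\infty e^{-\lambda t}\langle j\,e^{t\mathcal L}j\rangle\,dt.\tag{6}$$

Call an operator *local* if it moves the tracer a bounded distance and involves only hosts within a bounded distance of it. By the usual locality bounds [9], $e^{t\mathcal L}j$ is a norm limit of local operators. For $\lambda>0$, (6) is the limit of the same quantity on large tori.

Without the tracer, the ions are free fermions. Their total current commutes with the Hamiltonian, decays at rate $\gamma$, and has variance $2(1-\rho)$ per ion. The Kubo formula gives the known value [10]

$$D_\sigma(\lambda)=\frac{2(1-\rho)}{\gamma+\lambda}.\tag{7}$$

For $s>0$ put $R_s(\rho,\gamma)=D^*(s\gamma)/D_\sigma(s\gamma)$. The d.c. Haven ratio is $R=\lim_{s\downarrow0}R_s$.

**Theorem.**

**(a)** At every density $R$ exists, and $R\le R_s\le1$. It is a nondecreasing concave function of $\gamma^2$.

**(b)** There is an absolute constant $C$ such that
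$$R\ge\big(1+\rho+C\rho/\gamma^2\big)^{-1}.\tag{8}$$
In particular, $\lim_{\gamma\to\infty}R>1/2$ at every density.

**(c)** $R\to0$ as $(\rho,\gamma)\to(1,0)$.

**(d)** For $\kappa,s>0$,
$$\lim_{\rho\to0}R_s(\rho,\kappa\rho)=r\big((1+s)\kappa\big),\qquad\limsup_{\rho\to0}R(\rho,\kappa\rho)\le r(\kappa).\tag{9}$$
The function $r$ is given by (15). It satisfies $\kappa/(\kappa+c_1)\le r(\kappa)\le\kappa/(\kappa+c_2)$ with absolute constants $c_1,c_2>0$.

**(e)** For each $\alpha\in(0,1)$ there is $\rho_0>0$ such that, whenever $\rho<\rho_0$, exactly one $\gamma$ gives $R=\alpha$. For $\alpha\le1/2$ the same holds whenever $\rho>1-\rho_0$.

## II. Haven ratio lowered

### A. Dependence on the dephasing rate

We work on a torus. Consider Hermitian, translation-invariant operators on the range of $\Pi$ that conserve the number of hosts. On them $\langle\cdot\rangle$ is a trace, and $\langle A,B\rangle=\langle AB\rangle$ is a real scalar product. The map $\mathcal A=i[H,\cdot\,]$ is antisymmetric and $\mathcal N$ is symmetric.

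Call an operator *even* if its matrix in the occupation basis is real, and *odd* if it is imaginary. The map $\mathcal A$ exchanges the two types. The map $\mathcal N$ multiplies each matrix element by the number of displaced ions. Odd operators have zero diagonal, so $\mathcal N\ge1$ on them. The velocity is odd, and $\mathcal Nj=j$.

Put $S=s+\mathcal N$. Write $(\gamma S-\mathcal A)^{-1}j=g/\gamma+f$, with $g$ odd and $f$ even. Then

$$Sg=j+\mathcal Af,\qquad\gamma^2Sf=\mathcal Ag,\qquad\gamma D^*(s\gamma)=\langle j,g\rangle .$$

The first two equations are the stationarity conditions of the following quadratic problems, and substitution gives their common value:

$$\gamma D^*=\min_{f\ \mathrm{even}}\Big\{\langle j+\mathcal Af,S^{-1}(j+\mathcal Af)\rangle+\gamma^2\langle f,Sf\rangle\Big\},\tag{10}$$

$$\gamma D^*=\max_{g\ \mathrm{odd}}\Big\{2\langle j,g\rangle-\langle g,Sg\rangle-\gamma^{-2}\langle\mathcal Ag,S^{-1}\mathcal Ag\rangle\Big\}.\tag{11}$$

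Such pairs of formulas are standard for nonreversible generators [11].

By (7), $R_s=(1+s)\gamma D^*/\langle j^2\rangle$. Both $(1+s)S$ and, on odd operators, $(1+s)S^{-1}$ are nondecreasing in $s$. So (10) shows that $R_s$ is nondecreasing in $s$. It also writes $R_s$ as a minimum of nondecreasing affine functions of $\gamma^2$. The choice $f=0$ gives $R_s\le1$.

These properties survive the infinite-volume limit and then the limit $s\downarrow0$. This proves (a). For every local even $f$ we also obtain

$$R\le\frac{\langle(j+\mathcal Af)^2\rangle+\gamma^2\langle f,\mathcal Nf\rangle}{2(1-\rho)}.\tag{12}$$

### B. Incoherent tunnelling

We adapt the classical device of carrying an obstacle around the tracer [4]. Give each allowed jump $\eta\to\eta'$ a weight $\theta$ that changes sign when the jump is reversed. A tracer jump along $+e_1$ has weight 1. A forward host jump along one of the four paths

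$$X+e_1\to X+e_1+e\to X+e\to X-e_1+e\to X-e_1,\qquad e\in\{\pm e_2,\pm e_3\},$$

has weight $1/4$. Apart from the reverses of these, all jumps have weight 0.

Define $g_{\eta'\eta}=-iH_{\eta'\eta}\,\theta(\eta\to\eta')$. This operator is odd and local, and

$$\mathcal Ng=g,\qquad\langle j,g\rangle=\langle j^2\rangle,\qquad\langle g^2\rangle=(1+\rho)\langle j^2\rangle .$$

The diagonal of $\mathcal Ag$ is $2\sum_{\eta'}\theta(\eta\to\eta')$. The tracer jumps contribute $n_{X-e_1}-n_{X+e_1}$ to this sum. A path bond $y\to y'$ contributes $(n_y-n_{y'})/4$. These terms cancel, so $\mathcal Ag$ has zero diagonal.

Moreover, $\mathcal Ag$ is local and bounded by an absolute constant. It annihilates any configuration in which a fixed box around the tracer is either full or free of hosts. Hence

$$\langle\mathcal Ag,S^{-1}\mathcal Ag\rangle\le\langle(\mathcal Ag)^2\rangle\le C\rho\,\langle j^2\rangle .$$

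Inserting the best multiple of $g$ in (11) proves (b).

### C. Dilute vacancies

First take a single vacancy, at site $y$. In the basis $|X\rangle\otimes c_yc_X|\mathrm{full}\rangle$, the Hamiltonian moves the vacancy to each neighbouring site with amplitude $+1$. If that site holds the tracer, the two exchange places. At total momentum $K$, with $z=y-X\ne0$, it becomes

$$(h_K\psi)(z)=\sum_{z'\sim z,\ z'\ne0}\psi(z')+\mathbf 1_{|z|=1}\,e^{iK\cdot z}\psi(-z).\tag{13}$$

We claim that $h_K$ has no eigenvalue. The argument is an elementary case of the lattice Rellich theorem [12]. The underlying graph is connected, infinite and of degree 6, so $\|h_K\|\le6$. An eigenvalue $\pm6$ would force $|\psi|$ to be constant, which is impossible in $\ell^2$.

Now suppose $h_K\psi=\omega\psi$ with $|\omega|<6$, and set $\psi(0)=0$. The free lattice equation can fail only at $|z|\le1$. Hence

$$\Big(2\sum_i\cos p_i-\omega\Big)\hat\psi(p)=b_0+\sum_i(b_i\cos p_i+b_i'\sin p_i).$$

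Since $\hat\psi\in L^2$, the right side vanishes on the level surface $2\sum_i\cos p_i=\omega$ wherever all $\sin p_i\ne0$. The reflections $p_i\to-p_i$ give $b_i'=0$. What remains is an affine function of the cosines that vanishes on an open piece of a plane. It is therefore a multiple of $2\sum_i\cos p_i-\omega$. So $\hat\psi$ is constant, and $\psi(0)=0$ gives $\psi=0$.

It follows that no nonzero Hilbert–Schmidt operator commutes with $h_K$. Give the translation-invariant one-vacancy operators the norm $\|A\|_2^2=\int dK\,\mathrm{Tr}A_K^\dagger A_K$. All momentum integrals are normalized to total mass 1. On this space $\mathcal A$ is bounded and antisymmetric with zero kernel, so its range is dense. For any $\epsilon>0$ we can therefore choose an even $f$, with finitely many matrix elements up to translation, such that $\|j+\mathcal Af\|_2\le\epsilon$.

Extend $f$ to all configurations by replacing $|X,y\rangle\langle X',y'|$ with

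$$|X\rangle\langle X'|\otimes c_yc_Xc_{X'}^\dagger c_{y'}^\dagger .$$

The extension is local and even. Both $f$ and $j+\mathcal Af$ annihilate configurations with no vacancy in a fixed box around the tracer.

Put $\delta=1-\rho$. Configurations with one vacancy in the box contribute at most $\delta\epsilon^2$ to $\langle(j+\mathcal Af)^2\rangle$. Those with more contribute at most $C_\epsilon\delta^2$. Also $\langle f,\mathcal Nf\rangle\le C_\epsilon\delta$. So (12) gives

$$R\le\epsilon^2/2+C_\epsilon(\delta+\gamma^2),$$

which proves (c).

### D. Dilute interstitials

Let $h$ be the one-particle hopping operator, with energy $\varepsilon(p)=-2\sum_i\cos p_i$ and velocity $w(p)=2\sin p_1$. A tracer and a host of total momentum $K$ have energy $\omega_K(p)=\varepsilon(p)+\varepsilon(K-p)$. Define

$$G_K(z)=\int\frac{dp}{z-\omega_K(p)},$$

$$\mathcal C(u,u')=\pi\!\int\! dK\,dp\,dp'\,\frac{\delta(\omega_K(p)-\omega_K(p'))}{|G_K(\omega_K(p)+i0)|^2}\,[u(p)-u(p')]\,[u'(p)-u'(p')],\tag{14}$$

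$$r(\kappa)=\frac12\sup_u\Big\{2\!\int\! wu-\int\! u^2-\kappa^{-1}\mathcal C(u,u)\Big\}.\tag{15}$$

The supremum runs over bounded real functions. Appendix A shows that the measure in (14) is finite, and proves the stated bounds on $r$.

The form $\mathcal C$ is the lattice version of the linear Boltzmann collision term [13]. Low-density limits are known rigorously for an $N$-level system and for fixed scatterers [14]. We need the tracer to recoil and all ions to dephase, so we give a direct proof.

Fix $s$ and $\kappa$, set $\gamma=\kappa\rho$, and define $Q=\gamma\int_0^\infty e^{-s\gamma t}e^{t\mathcal L}j\,dt$. Then $\|Q\|\le2/s$, $Q=\Pi Q\Pi$, and

$$(s+\mathcal N)Q-\gamma^{-1}i[H,Q]=j.\tag{16}$$

We use (16) only when paired with local operators.

Let $\Omega$ be the cyclic vector of the host state in which every site, including the tracer's, is occupied independently with probability $\rho$. For every host operator $A$,

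$$\|c_x\Omega\|^2=\rho,\qquad\langle\Omega,c_x^\dagger A\Omega\rangle=\frac{\rho}{1-\rho}\langle\Omega,Ac_x^\dagger\Omega\rangle.\tag{17}$$

The free host motion is generated by an operator that annihilates $\Omega$. Introduce the isometries

$$I_0\phi=\phi\otimes\Omega,\qquad I_1(\phi\otimes f)=(1-\rho)^{-1/2}\phi\otimes c^\dagger(f)\Omega,$$

and put $Q_i=I_i^\dagger QI_i$. By translation invariance, $Q_0$ is a function of the tracer momentum. By inversion symmetry, $\int Q_0\,dp=0$.

The Hamiltonian (3) is the free hopping plus an interaction $V=\sum v_{xy}c_x^\dagger c_y$, where the $v_{xy}$ act on the tracer. Regard $v$ as a two-particle operator. Write $H_2^0=h\otimes1+1\otimes h$, and let $\Pi_2$ remove double occupancy. The two-particle Hamiltonian is

$$H_2=H_2^0+v=\Pi_2H_2^0\Pi_2 .$$

**The equation with no host.** By (17), $I_0^\dagger[V,Q]I_0=\rho\,\mathrm{Tr}_2[v,Q_1]$, where $\mathrm{Tr}_2$ traces over the host. Each matrix element of this trace is a finite sum. The free hopping and the host dephasing contribute nothing to $I_0^\dagger(\cdot)I_0$. So (16) gives the exact relation

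$$(1+s)Q_0-\kappa^{-1}\mathrm{Tr}_2\,i[v,Q_1]=(1-\rho)^2w.\tag{18}$$

Since $jI_0|0\rangle=I_0w|0\rangle+O(\sqrt\rho)$, we also have

$$R_s=\frac{1+s}{2}\int wQ_0\,dp+O(\sqrt\rho).\tag{19}$$

Take any sequence $\rho\to0$ along which $Q_0$ and $Q_1$ converge weakly. Call the limits $\varphi$ and $\Phi$.

**The equation with one host.** For a finitely supported two-particle state $\psi$, normal ordering and (17) give

$$HI_1\psi=I_1H_2\psi+O(\sqrt\rho),\qquad\Pi I_1\psi=I_1\Pi_2\psi+O(\sqrt\rho).$$

The dephasing $\mathcal N$ multiplies matrix elements of $Q_1$ by 0, 1 or 2. Multiplying (16) by $\gamma$ and passing to the limit, we find

$$[H_2,\Phi]=0,\qquad\Phi=\Pi_2\Phi\Pi_2.\tag{20}$$

**The boundary condition.** A host that has already spread out hardly affects the future of the tracer. Appendix B proves that, for a dense set of wave packets $f$ and $f_t=e^{-ith}f$,

$$\limsup_{\rho\to0}\big\|[Q,c^\dagger(f_{t_0})]\big\|\le C_{f,s}\,t_0^{-1/2}.\tag{21}$$

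In $\langle I_1\psi,QI_1(\phi\otimes f_{t_0})\rangle$, commute $c^\dagger(f_{t_0})$ to the left of $Q$. It then contracts with the host in $\psi$, up to an error $O(\sqrt\rho)$. In the limit we get

$$\|(\Phi-\varphi\otimes1)(\phi\otimes f_{t_0})\|\le C_{f,s}\,t_0^{-1/2}\|\phi\|.\tag{22}$$

Let $W=\lim_{t\to+\infty}e^{itH_2}e^{-itH_2^0}$ be the wave operator. The function $\varphi$ commutes with $h$, so (20) and (22) give $\Phi W=W(\varphi\otimes1)$. Appendix A shows that $WW^\dagger=\Pi_2$. Therefore

$$\Phi=W(\varphi\otimes1)W^\dagger .$$

**The limit.** Multiply (18) by a real trigonometric polynomial $u$, integrate, and let $\rho\to0$. Identity (A2) gives

$$(1+s)\int u\varphi+\kappa^{-1}\mathcal C(u,\varphi)=\int uw.\tag{23}$$

The measure in (14) is finite and has absolutely continuous marginals in $p$ and $p'$. Approximation by Fejér means thus extends (23) to all bounded $u$.

So $(1+s)\varphi$ is the unique maximizer in (15), with $\kappa$ replaced by $(1+s)\kappa$. Every subsequence has this same limit, and (19) gives the first formula in (9).

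The function $r$ is finite and convex in $1/\kappa$, hence continuous. The second formula follows from $R\le R_s$ on letting $s\downarrow0$. This proves (d).

### E. The value 1/2

By (b), $\sup_\gamma R\ge1/(1+\rho)$. This exceeds any given $\alpha<1$ when $\rho$ is small, and it always exceeds $1/2$. By (d) for small $\rho$, and by (c) for $\rho$ near 1, some $\gamma$ gives $R<\alpha$.

A nondecreasing concave function of $\gamma^2>0$ is continuous, and it is strictly increasing wherever it lies below its supremum. So exactly one $\gamma$ gives $R=\alpha$. This proves (e).

The mechanism is that identical fermions carry their total current without scattering, while the tracer is scattered by the other ions. The conductivity is limited only by dephasing, whereas tracer diffusion is limited by collisions as well. No change in the Boltzmann distribution is involved.

The theorem concerns spin-polarized ions at high temperature, with the tracer dephased independently of the hosts. We have not proved that $R$ falls to $1/2$ at intermediate densities. In (9), equality is proved only for $s>0$; at $s=0$ the upper bound is all that (e) needs. We also do not claim that coherence explains the experiments cited in [2]. Classical concerted jumps, which our model excludes, can lower the Haven ratio too [15].

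## Appendix A: collision of two ions

Fix $K$ with all $\cos(K_i/2)\ne0$, and use the relative coordinate $z=X-y$. Then $\Pi_2$ removes the site $z=0$, and $v$ has finite rank. By the Kato–Rosenblum theorem [16], $W$ exists and its range is the absolutely continuous subspace of $H_2$.

**Completeness.** Outside the cyclic subspace of $\delta_0$ for $H_2^0$, the two Hamiltonians agree. On the remaining part of the range of $\Pi_2$, the vector $H_2^0\delta_0$ is cyclic for $H_2$. The Schur complement formula gives its resolvent expectation as $\zeta-1/G_K(\zeta)$. A singular spectral part would therefore require $G_K(\omega+i\eta)\to0$ as $\eta\downarrow0$ at some real $\omega$.

The density $N_K(\omega)$ of $\omega_K$ is a convolution of three arcsine densities. It is locally bounded below inside the band, so $\mathrm{Im}\,G_K$ stays away from zero there. At the edges and outside the band, $|\mathrm{Re}\,G_K|$ increases as $\eta\downarrow0$. Hence there is no singular part, and $WW^\dagger=\Pi_2$.

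**The collision term.** Write $\omega=\omega_K(p)$ and $G^-=G_K(\omega-i0)$. The stationary formula for finite-rank perturbations [16] says that $W$ maps the plane wave $e^{ip\cdot z}$ to

$$\psi_p(z)=e^{ip\cdot z}-\frac1{G^-}\int\frac{e^{ip'\cdot z}\,dp'}{\omega-i0-\omega_K(p')}.$$

This satisfies $\psi_p(0)=0$ and $v\psi_p=-\delta_0/G^-$. For a real trigonometric polynomial $u$, the operator $[u,v]$ has finite support, and

$$\langle\psi_p,i[u,v]\psi_p\rangle=2\,\mathrm{Im}\langle v\psi_p,u\psi_p\rangle=\frac{2\pi}{|G^-|^2}\int[u(p')-u(p)]\,\delta(\omega-\omega_K(p'))\,dp'.\tag{A1}$$

Since $u$ and $\varphi$ are multiplication operators in $p$, cyclicity of the trace and symmetrization in $p,p'$ give

$$\int u\,\mathrm{Tr}_2\,i[v,W(\varphi\otimes1)W^\dagger]\,dp=\int dK\,dp\;\varphi(p)\langle\psi_p,i[u,v]\psi_p\rangle=-\mathcal C(u,\varphi).\tag{A2}$$

**Bounds on $r$.** We have $|G_K|\ge\pi N_K$, and the bandwidth is at most 24. So the measure in (14) has mass at most $24/\pi$. Taking $u$ proportional to $w$ in (15) gives the lower bound, with $c_1=\mathcal C(w,w)/2$.

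For the upper bound, let $\sigma_{K,\omega}^2$ be the variance of $u$ under the probability measure $\delta(\omega-\omega_K(p))\,dp/N_K(\omega)$. Then

$$\mathcal C(u,u)=2\pi\int dK\,d\omega\,N_K^2|G_K|^{-2}\sigma_{K,\omega}^2 .$$

Put $m=\int wu=\int dK\,dp\,[w(p)-w(K-p)]\,u(p)$. The bracket is bounded by 4. It has mean zero on each energy surface, by the symmetry $p\to K-p$. The Cauchy–Schwarz inequality and Plancherel's theorem give

$$m^2\le\frac{8}{\pi}\,\mathcal C(u,u)\int dK\,d\omega\,|G_K|^2=16\,\mathcal C(u,u)\int_0^\infty\sum_x|\langle x|e^{-ith}|0\rangle|^4\,dt .$$

The last integral is finite by (B2). Thus $m^2\le2\,\mathcal C(u,u)/c_2$ for some $c_2>0$. Also $m^2\le2\int u^2$. Substituting both in (15) and maximizing over $m$ gives $r(\kappa)\le\kappa/(\kappa+c_2)$.

## Appendix B: effect of a host that has spread out

We prove (21) by Cook's method for bounded Fermi fields [17], adding an estimate for the noise. Take $\hat f$ smooth and supported where all $\cos p_i\ne0$. Such $f$ are dense and belong to $\ell^1$. Stationary phase gives $\|f_t\|_\infty\le C_f(1+t)^{-3/2}$.

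The dephasing is the average over independent white-noise site energies of strength $\gamma$, for the hosts and for the tracer. Thus $e^{t\mathcal L}j=\mathsf E\,U_t^\dagger jU_t$, with $U_t$ unitary. A gauge transformation turns the noise into continuous random hopping phases, so $U_t$ is defined path by path.

Let $F_t$ be the packet $f_{t_0}$ evolved with $h$ and the host noise. It solves

$$dF=(-ih-\gamma/2)F\,dt-i\sqrt\gamma\,F\,d\beta ,$$

where the $\beta_x$ are independent Brownian motions.

Both $[V,c^\dagger(F)]$ and $[j,c^\dagger(F)]$ have norm at most $C\|F\|_\infty$. Indeed, each is a finite sum of tracer shifts times operators that are block diagonal in $X$ and involve $F$ only next to $X$. The derivative of $U_t^\dagger c^\dagger(F_t)U_t$ is $U_t^\dagger i[V,c^\dagger(F_t)]U_t$. Hence

$$\|[U_t^\dagger jU_t,c^\dagger(f_{t_0})]\|\le C\Big(\|F_t\|_\infty+\int_0^t\|F_{t'}\|_\infty\,dt'\Big).$$

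We use this for $t\le\tau/\gamma$ and the trivial bound at later times, obtaining

$$\|[Q,c^\dagger(f_{t_0})]\|\le C(\gamma+s^{-1})\int_0^{\tau/\gamma}\mathsf E\|F_t\|_\infty\,dt+\frac4s\,e^{-s\tau}\|f\|_2.\tag{B1}$$

Write $F_t=e^{-\gamma t/2}f_{t_0+t}+M_t$. The first term contributes at most $C_ft_0^{-1/2}$ to the integral. It remains to show that the contribution of $M_t$ vanishes as $\gamma\to0$, with $t_0$ and $\tau$ fixed.

Let $a_t(x)=|\langle x|e^{-ith}|0\rangle|^2$, which is a probability distribution. Its Fourier transform is $\prod_iJ_0(4t\sin(\theta_i/2))$. Since $J_0(y)^2\le C/(1+|y|)$,

$$\|a_t\|_2\le C\Big(\frac{\log(2+t)}{1+t}\Big)^{3/2}\le b(t):=C(1+t)^{-4/3}.\tag{B2}$$

By Duhamel's formula, $M_t(x)$ is a stochastic integral. Set $\mu_t(x)=(\mathsf E|M_t(x)|^{16})^{1/8}$. The Burkholder–Davis–Gundy and Minkowski inequalities give

$$\mu_t\le C\gamma\int_0^ta_{t-t'}*\big(|f_{t_0+t'}|^2+\mu_{t'}\big)\,dt' .$$

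Also $|f_{t_0+t}|^2\le\|f_{t_0}\|_1\,a_t*|f_{t_0}|$. We may iterate, because $\|F_t\|_2=\|f\|_2$ makes $\mu_t$ bounded. With constants that now depend on $f$ and $t_0$,

$$\mu_t\le C\sum_{l\ge1}(C\gamma)^l\int_{t_1+\dots+t_{l+1}=t}a_{t_1}*\dots*a_{t_{l+1}}*|f_{t_0}| .$$

In particular, $\|\mu_t\|_1\le C_\tau$ for $t\le\tau/\gamma$.

By Young's inequality, the maximum of each convolution is at most $C\,b(t_i)b(t_{i'})$ for any $i\ne i'$. Choose $t_i$ to be the largest time, so that $b(t_i)\le(l+1)^{4/3}b(t)$. Integrate $b(t_{i'})$, and bound the volume of the other $l-1$ variables by $t^{l-1}/(l-1)!$. This gives

$$\|\mu_t\|_\infty\le C\gamma\,b(t)\sum_{l\ge1}(l+1)^{7/3}\frac{(C\gamma t)^{l-1}}{(l-1)!}\le C_\tau\,\gamma\,(1+t)^{-4/3}.$$

Consequently

$$\mathsf E\|M_t\|_\infty\le\big(\|\mu_t\|_\infty^7\|\mu_t\|_1\big)^{1/16}\le C_\tau\,\gamma^{7/16}(1+t)^{-7/12}.$$

Its integral up to $\tau/\gamma$ is $O(\gamma^{1/48})$. Letting $\gamma\to0$ and then $\tau\to\infty$ in (B1) proves (21).
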